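\documentclass[prd,preprint,nofootinbib]{revtex4-2}
\usepackage{amsmath,amssymb,bm}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\begin{document}

\title{Pionic weak decays of the $\Omega^-$ hyperon from kaon decay couplings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study $\Omega^-\to\Xi^0\pi^-$ and $\Xi^-\pi^0$ together with $\Omega^-\to\Xi\pi\pi$. Through next-to-leading order in the chiral expansion with static baryons, all weak baryonic constants can be eliminated from the parity-violating $\Xi\pi\pi$ amplitude in favor of on-shell two-body amplitudes. This holds for both $\Delta I=1/2$ and $\Delta I=3/2$. The relation shows that direct pion emission, the factorized penguin and the $\Xi(1530)$ pole each give a $\Xi^-\pi^+\pi^-$ rate at least 16 times too large if they alone produce $\Xi^0\pi^-$. For a recent quark model with final state rescattering the factor is 50. We then assume that the kaon pole dominates, and take its weak couplings from $K\to\pi\pi$. With no cutoff and no parameter fitted to $\Omega^-$ decays, the branching ratios are $25.0\%$ for $\Xi^0\pi^-$, $9.1\%$ for $\Xi^-\pi^0$ and $4.1\times10^{-4}$ for $\Xi^-\pi^+\pi^-$. The measured values are $(25.0\pm0.7)\%$, $(8.4\pm0.6)\%$ and $(3.7^{+0.7}_{-0.6})\times10^{-4}$. The common normalization of the amplitudes is uncertain by about $30\%$. It cancels in the ratio of the two $\Xi\pi$ rates, for which we find 2.75, against the measured $2.97\pm0.22$.
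\end{abstract}

\maketitle

\section{Introduction}

Four hadronic decay modes of the $\Omega^-$ have been measured. BESIII gives $(66.3\pm2.2)\%$ for $\Lambda K^-$, $(25.03\pm0.69)\%$ for $\Xi^0\pi^-$ and $(8.43\pm0.59)\%$ for $\Xi^-\pi^0$~\cite{BESIII}. HyperCP gives $(3.74^{+0.67}_{-0.56})\times10^{-4}$ for $\Xi^-\pi^+\pi^-$~\cite{HyperCP}. The pionic modes pose two problems. The ratio of the $\Xi\pi$ rates is close to 3, while the $\Delta I=1/2$ rule gives 2.08. The three-body rate is small, although the $\Xi^*\equiv\Xi(1530)$ lies at the edge of its phase space.

In leading-order (LO) chiral perturbation theory, $\Omega^-\to\Xi\pi$ proceeds through the $\Xi^*$ pole~\cite{Jenkins}. The calculations of Refs.~\cite{Carone,Borasoy} give a ratio near 2, the bag model gives about 6~\cite{Galic}, and in Ref.~\cite{TV} the $\Delta I=3/2$ coupling was fitted. That a factorized $\Delta I=3/2$ amplitude raises the ratio goes back to Finjord~\cite{Finjord}. Recently Cao, Zhong, Xie and Zhao described all three two-body modes in a constituent quark model~\cite{Cao}. They attribute $\Xi^0\pi^-$ to direct pion emission (DPE), $\Lambda K^-$ to $\Xi$ poles, and most of $\Xi^-\pi^0$ to rescattering. Their $\Xi^0\pi^-$ rate scales as the cube of an empirically chosen pion parameter $R$, and their $\Xi^-\pi^0$ rate is used to fix a cutoff.

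The three-body mode was first studied in Refs.~\cite{Goswami,FG}. Antipin, Tandean and Valencia found an LO rate an order of magnitude too large~\cite{ATV}. They added the octet kaon poles and part of the next-to-leading order (NLO) terms, and showed that the rate can be lowered by varying the unknown constants. Mommers and Leupold confirmed the LO discrepancy and connected it with the $\Delta I=1/2$ rule~\cite{ML}.

In this work the two problems are treated together. We first complete the NLO parity-violating three-body amplitude of Ref.~\cite{ATV}, by adding the $\Omega\Xi\pi\pi$ contact vertex required by chiral symmetry and the $\Delta I=3/2$ terms. The unknown constants then combine into on-shell two-body amplitudes, and the three-body rate becomes a test of any mechanism for $\Xi\pi$. The mechanism of Ref.~\cite{Cao} fails this test. We then show that kaon-pole dominance passes it and gives both $\Xi\pi$ rates, with nothing in place of $R$ or the cutoff. To our knowledge the three pionic rates have not been obtained together before without adjusting a parameter.

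The first result follows from chiral symmetry, while the second rests on a dynamical hypothesis. Its ingredients are old: kaon poles in hyperon decays~\cite{FMS}, and weak vertices built from chiral currents~\cite{Sakurai,PdR}. A kaon tadpole was applied to $\Omega^-$ decay in Ref.~\cite{Scadron}.

Section~\ref{sec:quark} treats the quark-level mechanisms and Sec.~\ref{sec:hadron} the hadron-level amplitudes. The observables are given in Sec.~\ref{sec:width}, the numerical results in Sec.~\ref{sec:num}, and a summary in Sec.~\ref{sec:sum}.

\section{The quark-level amplitudes and their parity structure}\label{sec:quark}

We use unit-normalized baryon spinors. Let $\bs J$ be the spin-3/2 matrices and $\bs S$ the $3/2\to1/2$ transition matrices, with $S_iS_j^\dagger=\delta_{ij}-\sigma_i\sigma_j/3$. For a pion of momentum $\bs k$ we write
\begin{align}
\mathcal M(\Omega^-\to\Xi^0\pi^-)&=A_c\,\bs S\cdot\bs k,\qquad
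\mathcal M(\Omega^-\to\Xi^-\pi^0)=-\frac{A_n}{\sqrt2}\,\bs S\cdot\bs k,\nonumber\\
\mathcal M(\Omega^-\to\Xi^{*0}\pi^-)&=i\left(V_c/f+P_c\,\bs J\cdot\bs k\right),
\label{eq:def}
\end{align}
where $f=\sqrt2F=130.2$ MeV. The amplitudes $V_n$ and $P_n$ for $\Xi^{*-}\pi^0$ are defined like $A_n$. The $\Delta I=1/2$ rule means $A_c=A_n$.

The strong vertices for $\Xi^{*0}\to\Xi^-\pi^+$ and $\Omega^-\to\Xi^0K^-$ are $g_\pi\bs S\cdot\bs k$ and $g_K\bs S\cdot\bs k$. Flavor SU(3) gives $g_K=\sqrt3g_\pi$. With $\Delta=m_\Omega-m_{\Xi^*}$ we define
\begin{equation}
x=-\frac{g_\pi V_c}{\Delta A_c},\qquad y=\frac{\sqrt3P_c}{A_c},\qquad r=\frac{m_\pi^2}{m_K^2-m_\pi^2}.
\label{eq:xy}
\end{equation}
Thus $x$ compares parity-violating (PV) with parity-conserving (PC) pion emission. Each mechanism predicts $x$ independently of its overall strength. The inputs of Sec.~\ref{sec:num} give $fg_\pi=0.814$, $\Delta=141$ MeV and $r=0.086$.

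\subsection{Direct pion emission in the quark model}

In DPE the created $d\bar u$ pair is a spin singlet. The operators in Eqs.~(1) and (2) of Ref.~\cite{Cao} then reduce to
\begin{equation}
\psi_\pi(0)\,\mathcal I(k)\sum_j(u^\dagger s)_j\,(1\pm v\,\bs\sigma_j\cdot\bs k),
\end{equation}
up to a common constant. The relative sign will not matter. For the oscillator wave functions of that work,
\begin{align}
v&=\frac{m_q\alpha_\lambda^2+m_s(\alpha_\Omega^2+2\alpha_\lambda^2)}{m_q(m_q+2m_s)(\alpha_\Omega^2+\alpha_\lambda^2)},\\
\mathcal I(k)&=\prod_{\zeta=\rho,\lambda}\left(\frac{2\alpha_\Omega\alpha_\zeta}{\alpha_\Omega^2+\alpha_\zeta^2}\right)^{3/2}
\exp\left[-\frac{3m_s^2k^2}{(m_q+2m_s)^2(\alpha_\Omega^2+\alpha_\lambda^2)}\right],
\end{align}
in agreement with the DPE amplitude in its Appendix B.

Its parameters, in GeV, are $m_q=0.3$, $m_s=0.5$, $\alpha_\Omega=0.455$, and $\alpha_\rho=0.460$ for the $\Xi$ and $0.373$ for the $\Xi^*$, with $\alpha_\lambda=0.912\,\alpha_\rho$. For $\Xi\pi$ they give $v=2.22$ GeV$^{-1}$ and $\mathcal I=0.90$. For $\Xi^*\pi$ they give $\mathcal I=0.91$.

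The spin-flavor matrix elements are $\langle\Xi^{*0}|\sum u^\dagger s|\Omega\rangle=\sqrt3$ and $\langle\Xi^0|\sum u^\dagger\bs\sigma s|\Omega\rangle=2\bs S$. Relativistic normalization of the pion supplies a factor $\sqrt\omega$, with $\omega=141$ MeV for $\Xi^*\pi$ and $325$ MeV for $\Xi\pi$. Hence
\begin{equation}
|x|_{\rm DPE}=\frac{fg_\pi}{\Delta}\,\frac{\sqrt3}{2v}\,\frac{0.91}{0.90}\sqrt{\frac{141}{325}}=1.5 .
\end{equation}
The pion wave function, and with it $R$, has cancelled.

\subsection{Factorized currents and penguins}

Let $G=G_FV_{ud}V_{us}/\sqrt2$. The factorized current-current amplitude is $a_1Gf\,k^\mu\langle B|\bar u\gamma_\mu(1-\gamma_5)s|\Omega\rangle$. The vector charge has matrix element $\sqrt3$, and the divergence of the axial current is given by the kaon pole. Therefore
\begin{equation}
|V_c|=\sqrt3\,a_1Gf^2\Delta,\qquad |A_c|=a_1Gf^2g_K(1+r),\qquad |x|=\frac1{1+r}=0.92 .
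\label{eq:fact}
\end{equation}

The factorized penguin operator $Q_6$ involves $\langle B|\bar u(1-\gamma_5)s|\Omega\rangle$. The scalar and pseudoscalar densities are the two current divergences divided by $m_s-\hat m$ and $m_s+\hat m$, where these are current-quark masses. Their relative sign is opposite to that in the divergence of the $V-A$ current. Since $(m_s+\hat m)/(m_s-\hat m)=1+r$, the penguin gives $|x|=1$, with sign opposite to that of the current-current term.

\section{The hadron-level amplitudes and the kaon pole}\label{sec:hadron}

We count meson masses, meson momenta and baryon mass differences as $O(p)$, and treat the baryons as static. The decay amplitudes start at $O(p^0)$ and loops start at $O(p^2)$, so tree graphs suffice at NLO. We neglect $CP$ violation, electroweak penguins and strong isospin breaking.

\subsection{The weak baryonic vertices}

Let $U=u^2=e^{i\phi/F}$ and
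\begin{equation}
L_\mu=iU^\dagger\partial_\mu U=u^\dagger u_\mu u=-\frac{\partial_\mu\phi}{F}+\frac{i}{2F^2}[\phi,\partial_\mu\phi]+\cdots .
\label{eq:L}
\end{equation}
Denote the $2\times2$ pion block of $\phi$ by $\pi$. An outgoing pion is represented by $\pi=\sqrt2\,t\,e^{ik\cdot x}$. Here $t=E_{12}$, $E_{21}$ and $\tau_3/\sqrt2$ for $\pi^-$, $\pi^+$ and $\pi^0$, and the $E_{ij}$ are matrix units. For a $2\times2$ matrix $Y$ and a pair of numbers $a=(a_c,a_n)$, define the doublet
\begin{equation}
Y[a]=\begin{pmatrix}a_cY_{12}\\ a_nY_{22}\end{pmatrix}.
\end{equation}
Its entries refer to $\Xi^0$ and $\Xi^-$, so the first line of Eq.~(\ref{eq:def}) reads $t[A]\,\bs S\cdot\bs k$. A product $t_1t_2[a]$ means $t_1$ acting on the doublet $t_2[a]$.

The weak Hamiltonian is a singlet of SU(2)$_R$ and has left-handed isospin 1/2 or 3/2. Through $O(p)$, the most general Lagrangian that turns an $\Omega^-$ at rest into $\Xi^{(*)}$ and pions is
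\begin{equation}
\mathcal L_w=h\,\Xi^{*\dagger}u\,e\,\Omega
+\Xi^{*\dagger}u\,L_0[\hat b]\,\Omega
+\Xi^\dagger u\,(\bs S\cdot\bs L)[\hat c]\,\Omega
+\Xi^{*\dagger}u\,(\bs J\cdot\bs L)[\hat d]\,\Omega ,
\label{eq:Lw}
\end{equation}
with $e=(0,1)^T$.

To see that the list is complete, consider first the terms without a derivative. Only the isospin-1/2 spurion gives a doublet, and rotational invariance requires the final baryon to be $\Xi^*$. This is the $h$ term. A derivative acting on the $\Omega$ field vanishes in its rest frame, if energies are measured from $m_\Omega$. A derivative on $\Xi^{(*)}$ can be moved by parts onto $ue$, where it gives $uL_\mu e$. Finally, the triplet $L_\mu$ forms exactly one doublet with each of the two spurions, and $L_\mu[a]$ is their general combination.

We rescale the three pairs of constants so that their one-pion vertices are $(i/f)\,\omega\,t[b]$, $t[c]\,\bs S\cdot\bs k$ and $i\,t[d]\,\bs J\cdot\bs k$. The $h$ term gives $\Omega^-$--$\Xi^{*-}$ mixing and the one-pion vertex $(i/f)\,t[h]$, where $h$ stands for the pair $(h,h)$.

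From Eq.~(\ref{eq:L}),
\begin{equation}
-F\,uL_\mu[c]=\partial_\mu\pi[c]+\frac{i}{2F}\Big(\pi\,\partial_\mu\pi[c]-[\pi,\partial_\mu\pi][c]\Big)+\cdots .
\end{equation}
The $c$ term therefore also contains the two-pion vertex
\begin{equation}
\frac if\,C_{12}[c]\,\bs S\cdot\bs k_2+(1\leftrightarrow2),\qquad
C_{12}[a]\equiv t_1t_2[a]-[t_1,t_2][a].
\label{eq:contact}
\end{equation}
If $a_c=a_n$, then $Y[a]=a_cYe$, and so
\begin{equation}
C_{12}[a]=t_2t_1[a]\qquad(a_c=a_n).
\label{eq:half}
\end{equation}

\subsection{The kaon-pole amplitudes}

The weak meson Lagrangian is~\cite{Kaon}
\begin{equation}
\mathcal L'_w=GF^4\Big[g_8(L_\mu L^\mu)_{32}+g_{27}\Big(L_{\mu32}L^\mu_{11}+\tfrac23L_{\mu12}L^\mu_{31}\Big)\Big]+{\rm H.c.},
\end{equation}
up to an overall sign. In the pion block $L_{11}=-L_{22}$. The terms with one kaon and any number of pions are thus $GF^4\sum_jL^\mu_{3j}\,(L_\mu[g])_j$, with
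\begin{equation}
g_c=g_8+\tfrac23g_{27},\qquad g_n=g_8-g_{27}.
\end{equation}

Let $\kappa_j=\phi_{j3}$ be the kaon doublet. Its free Lagrangian is $\frac12(\partial\kappa^\dagger\partial\kappa-m_K^2\kappa^\dagger\kappa)$, and
\begin{equation}
L_{\mu3j}=-\frac{\partial_\mu\kappa^\dagger_j}{F}+\frac{i}{2F^2}\big(\kappa^\dagger\partial_\mu\pi-\partial_\mu\kappa^\dagger\pi\big)_j+\cdots .
\end{equation}
Varying $\kappa^\dagger$ gives
\begin{equation}
(\Box+m_K^2)\kappa=2GF^3\Big\{\partial\cdot L[g]+\frac{i}{2F}\big(2\,\partial_\mu\pi\,L^\mu[g]+\pi\,\partial\cdot L[g]\big)\Big\}+\cdots .
\end{equation}
For on-shell pions, $\partial\cdot L=m_\pi^2\pi/F+O(\pi^3)$. Also $2k_1\cdot k_2+m_\pi^2=s-m_\pi^2$, where $s=(k_1+k_2)^2$. The one-pion and two-pion solutions are then
\begin{equation}
\frac{\kappa}{\sqrt2}=Gf^2r\,t[g],\qquad
\frac{\kappa}{\sqrt2}=iGf\,w(s)\big(t_1t_2[g]+t_2t_1[g]\big),\qquad
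w(s)=\frac{s-m_\pi^2}{m_K^2-s}.
\end{equation}
We attach these to the strong $\Omega\Xi\bar K$ vertex and define
\begin{equation}
K_{c,n}=Gf^2g_K\,g_{c,n}.
\label{eq:K}
\end{equation}
The kaon pole contributes $r\,t[K]\,\bs S\cdot\bs k$ to $\Xi\pi$. To $\Xi\pi\pi$ it contributes
\begin{equation}
\frac if\,w(s)\,t_1t_2[K]\,\bs S\cdot(\bs k_1+\bs k_2)+(1\leftrightarrow2).
\label{eq:Kpole}
\end{equation}

\subsection{The relation between two-body and three-body decays}

Adding the $\Xi^*$ pole, the contact terms and the kaon pole, the on-shell amplitudes are
\begin{equation}
A=-\frac{g_\pi h}{\Delta}+c+rK,\qquad V=h+b\Delta .
\label{eq:AV}
\end{equation}
At LO only $h$ is present, and $x=1$.

Three graphs contribute to the PV three-body amplitude. Two are given by Eqs.~(\ref{eq:contact}) and (\ref{eq:Kpole}). The third is $S$-wave emission of pion 1 followed by $\Xi^*\to\Xi\pi$:
\begin{equation}
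\frac if\,g_\pi\,\frac{t_2t_1[h+b\omega_1]}{\omega_1-\Delta}\,\bs S\cdot\bs k_2+(1\leftrightarrow2).
\label{eq:Xpole}
\end{equation}
An energy dependence of the strong $\Xi^*\Xi\pi$ vertex adds nothing new. A redefinition of the $\Xi^*$ field removes it, and in these graphs only shifts $c$.

Now use the identity
\begin{equation}
\frac{h+b\omega}{\omega-\Delta}=-\frac h\Delta+\frac{V\omega}{\Delta(\omega-\Delta)} .
\end{equation}
By Eq.~(\ref{eq:half}), the first term has the same flavor structure as the contact vertex. It replaces $c$ in Eq.~(\ref{eq:contact}) by $c-g_\pi h/\Delta=A-rK$. We obtain
\begin{align}
\mathcal M_{\rm PV}=\frac if\Big\{&C_{12}[A-rK]\,\bs S\cdot\bs k_2
+w(s)\,t_1t_2[K]\,\bs S\cdot(\bs k_1+\bs k_2)\nonumber\\
&+\frac{g_\pi\,\omega_1}{\Delta(\omega_1-\Delta)}\,t_2t_1[V]\,\bs S\cdot\bs k_2\Big\}+(1\leftrightarrow2).
\label{eq:LET}
\end{align}
The constants $h$, $b$ and $c$ no longer appear. Equation~(\ref{eq:LET}) holds through NLO for all three $\Xi\pi\pi$ charge states, whatever the size of the $\Delta I=3/2$ amplitudes.

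The PC amplitude has a $\Xi^*$ pole and a $\Xi$ pole:
\begin{equation}
\mathcal M_{\rm PC}=ig_\pi\,t_2t_1[P]\,\frac{(\bs S\cdot\bs k_2)(\bs J\cdot\bs k_1)}{\omega_1-\Delta}
-i\frac{g_A^\Xi}{f}\,t_2t_1[A]\,\frac{(\bs\sigma\cdot\bs k_2)(\bs S\cdot\bs k_1)}{\omega_2}+(1\leftrightarrow2),
\label{eq:PC}
\end{equation}
where $g_A^\Xi$ is the axial charge of the $\Xi$. At NLO there is one further PC term, the product of $h$ and a strong $\Xi^*\Xi\pi\pi$ contact vertex. We shall not need it, because our bound uses only $\mathcal M_{\rm PV}$ and our model has $h=0$.

\subsection{Kaon-pole dominance}

We shall find that the data require $|x|$ to be small. The kaon pole has this property, since a $K\to\pi$ transition conserves parity. We therefore make the following hypothesis: the pionic decays arise only from the weak meson Lagrangian, and the baryons couple to the full axial current of the mesons,
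\begin{equation}
\tilde u_{\mu\,j3}\equiv\frac{2}{F^2}\frac{\partial\mathcal L_{\rm meson}}{\partial u^\mu_{3j}}
=u_{\mu\,j3}+2GF^2\,(uL_\mu[g])_j .
\end{equation}
Replacing $u_\mu$ by $\tilde u_\mu$ in the strong axial vertices preserves chiral symmetry. It gives $h=b=0$ and $c=K$. From Eq.~(\ref{eq:AV}),
\begin{equation}
A_c=\frac{Gf^2g_Km_K^2}{m_K^2-m_\pi^2}\Big(g_8+\frac23g_{27}\Big),\qquad
A_n=\frac{Gf^2g_Km_K^2}{m_K^2-m_\pi^2}\,(g_8-g_{27}),\qquad x=0 .
\label{eq:main}
\end{equation}
These amplitudes are pure kaon poles, with the residue taken at the kaon mass. They exceed the kaon-pole Feynman graph $rK$, which is small~\cite{TV}, by the factor $m_K^2/m_\pi^2$. Chiral symmetry allows $c=K$ but does not require it, so Eq.~(\ref{eq:main}) is a model.

The same replacement fixes $P$. The $\Xi^*\Xi^*\pi$ vertex has strength $(2g_A^{\Xi^*}/3f)\,\bs J\cdot\bs k$, and by SU(3) the $\Omega\Xi^*\bar K$ vertex is $\sqrt3$ times larger. Hence
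\begin{equation}
y=\frac{2g_A^{\Xi^*}}{\sqrt3\,fg_\pi}.
\label{eq:y}
\end{equation}

With $h=0$, the LO amplitude for $\Lambda K^-$ is the $\Xi^0$ pole alone, which is also the dominant term in Ref.~\cite{Cao}. The soft-pion theorem gives $|\langle\Lambda|H_w|\Xi^0\rangle|=f|A_S|$, where $A_S$ is the $S$-wave amplitude of $\Xi^-\to\Lambda\pi^-$. Thus
\begin{equation}
|A_{\Lambda K}|=\frac{g_Kf|A_S|}{m_{\Xi^0}-m_\Lambda}.
\label{eq:LK}
\end{equation}

\section{The decay widths and asymmetry parameters}\label{sec:width}

A two-body amplitude $A\,\bs S\cdot\bs k$ gives
\begin{equation}
\Gamma=\frac{|A|^2k^3(E_B+m_B)}{12\pi M},
\label{eq:G2}
\end{equation}
where $M$ is the parent mass and $B$ is the final baryon.

For $\Xi^-\pi^+\pi^-$, let $m$ be the $\Xi^-\pi^+$ mass. We take $\bs k_-$ in the $\Omega^-$ frame and $\bs k_+$ in the $\Xi^-\pi^+$ frame. We set $\omega=m_\Omega-m$ and replace $\omega-\Delta$ by $D=m_{\Xi^*}-m-i\Gamma_{\Xi^*}/2$. This puts the pole at its physical position. The remaining recoil corrections are of relative order $\omega/m\simeq10\%$.

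Equation~(\ref{eq:LET}) becomes $\mathcal M_{\rm PV}=(iA_c/f)\,\bs S\cdot\bs X$, with
\begin{equation}
\bs X=\frac{A_n-rK_n}{A_c}\,\bs k_+
+\frac{A_c-A_n-r(K_c-K_n)}{A_c}\,\bs k_-
+\frac{K_c}{A_c}\,w(s)(\bs k_++\bs k_-)-\frac{x\,\omega}{D}\,\bs k_+ .
\label{eq:X}
\end{equation}
The PV and PC amplitudes do not interfere after angular integration. The two terms of Eq.~(\ref{eq:PC}) do not interfere either, because $\sum_iJ_iS_i^\dagger=0$. Using $\sum_iS_iS_i^\dagger=2$ and $\bs J^2=15/4$, and dividing by Eq.~(\ref{eq:G2}), we find
\begin{equation}
\frac{d\mathcal B_3}{dm}=\frac{\mathcal B_0\,k_+k_-}{4\pi^2f^2k_0^3}
\left\{\overline{|\bs X|^2}+k_+^2k_-^2\left[\frac{5\,(fg_\pi)^2y^2}{12\,|D|^2}+\frac{(g_A^\Xi)^2}{\omega_+^2}\right]\right\}.
\label{eq:G3}
\end{equation}
Here $\mathcal B_3$ and $\mathcal B_0$ are the branching ratios of $\Xi^-\pi^+\pi^-$ and $\Xi^0\pi^-$, and $k_0$ is the momentum in the latter decay. The bar denotes the angular average, and $\omega_+$ is the $\pi^+$ energy.

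A nonzero asymmetry parameter $\alpha$ in a two-body mode requires a $D$ wave. No graph through $O(p)$ has one, so $\alpha=0$ in all three modes at this order.

Reference~\cite{Cao} obtains $\alpha=0.0121$ for $\Lambda K^-$ from a single $1/2^-$ pole. For spin-independent quark forces, however, the complete sum over such poles vanishes. The $s$ quark that ends up in the $\Lambda$ takes part in neither the kaon emission nor the weak vertex, and the propagator does not act on its spin. The other two quarks go from spin 1, with polarization $\bs\epsilon$, to spin 0. Both external baryons have zero orbital angular momentum, so rotational invariance forces the amplitude to be $\bs\epsilon\cdot\bs k$ times a function of $k^2$. This is a pure $P$ wave. A pole-model value of $\alpha$ is therefore the remainder of a cancellation, and one state does not give a controlled estimate of it.

\section{Numerical results and discussions}\label{sec:num}

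Masses, widths and lifetimes are from Ref.~\cite{PDG}. We use $G=1.801\times10^{-6}$ GeV$^{-2}$ and $\Gamma_\Omega=8.02\times10^{-15}$ GeV, with $m_K=495$ MeV in the kaon poles. The momenta in $\Xi^0\pi^-$, $\Xi^-\pi^0$ and $\Lambda K^-$ are 293.7, 289.5 and 211.2 MeV. The BESIII rates correspond to $|A_c|=1.37$, $|A_n|=1.15$ and $|A_{\Lambda K}|=3.98$, in units of $10^{-6}$ GeV$^{-1}$.

The $\Xi^{*0}$ has mass 1531.8 MeV and width 9.1 MeV. Equation~(\ref{eq:G2}), summed over its two $\Xi\pi$ modes, gives $g_\pi=6.25$ GeV$^{-1}$, and hence $g_K=10.83$ GeV$^{-1}$. Lattice QCD gives $g_A^{\Xi^*}=0.589(20)$ and $g_A^\Xi=-0.248(9)$~\cite{ETMC}.

For the weak meson couplings we take the NLO fit to $K\to\pi\pi$~\cite{Kaon},
\begin{equation}
g_8=3.61\pm0.28,\qquad g_{27}=0.297\pm0.028 .
\end{equation}
The tree-level value $g_8\simeq5.0$ absorbs the $\pi\pi$ rescattering, which is absent from a $K\to\pi$ transition. The phase-space integrals are evaluated analytically in Appendix~\ref{app}.

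\subsection{The constraint from the three-body rate}

This subsection does not use kaon-pole dominance. We drop the PC rate, which is nonnegative, and project $\bs X$ on the direction of $\bs k_+$. The angular average of this projection is $k_+(\eta-x\omega/D)$, where $\eta$ collects the first three terms of Eq.~(\ref{eq:X}). By Eq.~(\ref{eq:wbar}),
\begin{equation}
|\eta|\le\frac{|A_n|+r|K_n|+0.56\,|K_c|}{|A_c|}<2 .
\end{equation}
The last step allows any relative phases, with $|A_n|\le0.95|A_c|$ and $|K_{c,n}|\le1.6|A_c|$. The measured $|A_n/A_c|$ is $0.84\pm0.03$. The range for $K$ covers $g_8=5.0$ combined with a $25\%$ increase of $g_K$.

The Cauchy--Schwarz inequality gives $\overline{|\bs X|^2}\ge k_+^2|\eta-x\omega/D|^2$. In Eq.~(\ref{eq:G3}), the term $k_+^2\omega^2/|D|^2$ integrates to $113\times10^{-4}$ and the term $k_+^2$ to $0.85\times10^{-4}$. The triangle inequality then gives
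\begin{equation}
\sqrt{\mathcal B_3}\ \ge\ 0.106\,|x|-0.019 .
\label{eq:bound}
\end{equation}
At two standard deviations the data require $\mathcal B_3<5.1\times10^{-4}$, so
\begin{equation}
|x|<0.4 .
\end{equation}

\begin{table}[htbp]
\caption{Lower bounds from Eq.~(\ref{eq:bound}) when a single mechanism produces the observed $\Xi^0\pi^-$ rate.}
\label{tab:x}
\begin{tabular}{lcc}
\hline\hline
Mechanism & $|x|$ & $\mathcal B_3\ (10^{-4})$\\
\hline
DPE of Ref.~\cite{Cao} & 1.5 & $>190$\\
$\Xi^*$ pole (LO) & 1 & $>75$\\
Factorized penguin & 1 & $>75$\\
Factorized currents & 0.92 & $>60$\\
\hline
Expt.~\cite{HyperCP} & $<0.4$ & $3.74^{+0.67}_{-0.56}$\\
\hline\hline
\end{tabular}
\end{table}

Table~\ref{tab:x} shows that each of the four mechanisms exceeds the measured rate by a factor of at least 16. Higher orders are unlikely to repair this. The resonant term is fixed by its residue, and $|x|=1$ would require a nonresonant amplitude with $|\eta|>9$. A cancellation between current-current and penguin terms of comparable size is not excluded.

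Two further observations concern the description in Ref.~\cite{Cao}. With the physical pion decay constant, Eq.~(\ref{eq:fact}) gives only $\mathcal B_0=1.7\,a_1^2\,\%$ for color-allowed emission, compared with $24.5\%$ there. Also, the $\Lambda K^-$ state has isospin 1/2, so its rescattering feeds $\Xi^0\pi^-$ with an amplitude $\sqrt2$ times that for $\Xi^-\pi^0$. At a cutoff of 2 GeV this omitted term is $26\%$ of the DPE amplitude.

\subsection{The branching ratios}

Equations~(\ref{eq:main}) and (\ref{eq:y}) give
\begin{equation}
A_c=1.368\times10^{-6}\ {\rm GeV}^{-1},\qquad A_n=1.190\times10^{-6}\ {\rm GeV}^{-1},\qquad y=0.835 .
\end{equation}
The ratio of the two $\Xi\pi$ rates contains no baryonic coupling:
\begin{equation}
\frac{\Gamma(\Xi^0\pi^-)}{\Gamma(\Xi^-\pi^0)}=2.079\left(\frac{g_8+\frac23g_{27}}{g_8-g_{27}}\right)^2=2.75\pm0.09 .
\label{eq:ratio}
\end{equation}
The prefactor is the isospin factor 2 times the phase-space ratio. The error treats $g_8$ and $g_{27}$ as uncorrelated. In this description, the $\Delta I=3/2$ admixture seen in kaon decay accounts for both the sign and the size of the deviation from 2.

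With these $A$ and $K$, and keeping $x$ and $y$ explicit, Eq.~(\ref{eq:G3}) gives
\begin{equation}
\mathcal B_3=\big(1.7-17\,x+113\,x^2+3.46\,y^2\big)\times10^{-4}.
\label{eq:B3}
\end{equation}
At $x=0$ and $y=0.835$ this is $4.1\times10^{-4}$. The quark-model value $y=1$ would give $5.2\times10^{-4}$.

The lifetime and asymmetry parameter of the $\Xi^-$ give $|A_S|=4.52\times10^{-7}$. Equation~(\ref{eq:LK}) then gives $|A_{\Lambda K}|=3.2\times10^{-6}$ GeV$^{-1}$. The branching ratios are collected in Table~\ref{tab:BR}.

\begin{table}[htbp]
\caption{Branching ratios. Our errors come from $g_8$ and $g_{27}$ only, and the model uncertainty is discussed in the text. The entries for Refs.~\cite{Carone,Borasoy,Galic} are as compiled in Ref.~\cite{Cao}. The three-body entry for Ref.~\cite{Cao} is our bound from Table~\ref{tab:x}.}
\label{tab:BR}
\begin{tabular}{lccccc}
\hline\hline
 & $\Xi^0\pi^-$ (\%) & $\Xi^-\pi^0$ (\%) & Ratio & $\Xi^-\pi^+\pi^-$ ($10^{-4}$) & $\Lambda K^-$ (\%)\\
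\hline
This work & $25.0\pm3.7$ & $9.1\pm1.5$ & $2.75\pm0.09$ & $4.1\pm0.6$ & 43\\
Expt.~\cite{BESIII,HyperCP} & $25.03\pm0.69$ & $8.43\pm0.59$ & $2.97\pm0.22$ & $3.74^{+0.67}_{-0.56}$ & $66.3\pm2.2$\\
Ref.~\cite{Cao} & $24.5\pm7.4$ & 8.4 (fitted) & fitted & $>190$ & 65.8\\
Ref.~\cite{Carone} & 17.2 & 8.6 & 2.0 & -- & 78.9\\
Ref.~\cite{Borasoy} & 20.2 & 9.5 & 2.1 & -- & 70.0\\
Ref.~\cite{Galic} & 34.7 & 5.4 & 6.5 & -- & 68.0\\
Ref.~\cite{ATV} (LO) & -- & -- & -- & 54 & --\\
\hline\hline
\end{tabular}
\end{table}

These results have three limitations.

First, kaon-pole dominance is a hypothesis suggested by the data, and we have not derived it from QCD. SU(3) breaking in $g_K$ and chiral corrections to the $K\to\pi$ vertex can change the amplitudes by about $30\%$. The percent-level agreement for $\Xi^0\pi^-$ is therefore accidental. The ratio is more stable. The tree-level couplings $g_8=5.0$ and $g_{27}=0.25$ raise $A_c$ by $35\%$ but lower Eq.~(\ref{eq:ratio}) only to 2.5.

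Second, we do not improve on earlier work for $\Lambda K^-$. The LO soft-pion amplitude is $19\%$ below the measured one. This channel is independent of the pion-emission mechanism, so the $P$-wave pole calculation of Ref.~\cite{Cao} can be kept alongside Eq.~(\ref{eq:main}). We also do not calculate the measured $\alpha=0.0154\pm0.0020$~\cite{PDG}, which corresponds to a $D$ wave of about $0.8\%$. Our $\alpha=0$ for the two $\Xi\pi$ modes agrees with the measured $0.09\pm0.14$ and $0.05\pm0.21$.

Third, we have not shown agreement with the $\Xi^-\pi^+$ mass spectrum. HyperCP fitted an incoherent sum of phase space and a narrow resonance peak, and obtained $\mathcal B(\Xi^{*0}\pi^-)<7\times10^{-5}$~\cite{HyperCP}. Our $P$-wave $\Xi^*$ term contributes $2.4\times10^{-4}$ to $\mathcal B_3$, five times what this limit would allow if it applied directly. That term is not a narrow peak, since the factor $k_-^3$ moves its mean mass to 18 MeV below the end point. It is nevertheless harder than phase space, and $y$ may be overestimated.

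The extracted rate also depends on the spectrum, because the acceptances of the two HyperCP shapes differ by a factor of 2.5. The observed yield corresponds to $4.1\times10^{-4}$ for pure phase space and to $1.7\times10^{-4}$ for a pure peak. Our $\mathcal B_3$ could thus be too high by up to a factor of about 2.4. The higher acceptance for resonant events only strengthens the exclusions in Table~\ref{tab:x}. A fit of the events to Eq.~(\ref{eq:G3}) would determine $x$ and $y^2$ and test the prediction $(x,y^2)\simeq(0,0.7)$.

\section{Summary}\label{sec:sum}

We have derived an NLO relation, Eq.~(\ref{eq:LET}), that expresses the parity-violating $\Omega^-\to\Xi\pi\pi$ amplitudes through on-shell two-body amplitudes and the kaon decay couplings. With the measured three-body rate it gives $|x|<0.4$. This excludes direct pion emission, the factorized penguin and the $\Xi(1530)$ pole as the sole source of $\Omega^-\to\Xi^0\pi^-$. It also shows that the small three-body rate needs no large violation of the $\Delta I=1/2$ rule.

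Kaon-pole dominance has $x=0$. With couplings taken from other processes, it reproduces both $\Xi\pi$ rates and their ratio, and it removes the order-of-magnitude excess in $\Xi^-\pi^+\pi^-$. No pion wave function, cutoff or fitted rescattering term enters. The $\Xi^-\pi^+$ mass spectrum provides the most direct further test.

\appendix
\section{The phase-space integrals}\label{app}

All dimensionful quantities here are in MeV. Put $m=m_\Omega-m_\pi-Q\xi$, with $Q=71.6$ and $0\le\xi\le1$. The exact two-body momenta are reproduced to better than $1\%$ by
\begin{equation}
k_-^2=Q\xi(256+52\xi),\quad k_+^2=Q(1-\xi)(304-51\xi),\quad k_+k_-=280\,Q\sqrt{\xi(1-\xi)} .
\end{equation}
Also $\omega=Q(\xi+1.949)$ and $D=Q(\xi-z)$, with $z=0.0151+0.0635i$. Define
\begin{equation}
\langle Y\rangle=\frac8\pi\int_0^1d\xi\,\sqrt{\xi(1-\xi)}\;Y .
\end{equation}
Equation~(\ref{eq:G3}) integrates to $\mathcal B_3=N\langle\{\cdots\}\rangle$, where
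\begin{equation}
N=\frac{280\,Q^2\,\mathcal B_0}{32\pi f^2k_0^3}=8.32\times10^{-9}.
\end{equation}

The moments $\langle\xi^n\rangle$ for $n=1,\dots,4$ are $1/2$, $5/16$, $7/32$ and $21/128$. The pole integral is
\begin{equation}
Z\equiv\Big\langle\frac1{\xi-z}\Big\rangle=8\Big[\tfrac12-z+\sqrt{z(z-1)}\Big]=2.672+1.125i ,
\end{equation}
where the root has positive imaginary part. The quantities $\ell_n=\langle\xi^n/|\xi-z|^2\rangle$ obey
\begin{equation}
\ell_0=\frac{{\rm Im}Z}{{\rm Im}z},\qquad \ell_1={\rm Re}Z+\ell_0\,{\rm Re}z,\qquad
\ell_{n+2}=\langle\xi^n\rangle+2\ell_{n+1}{\rm Re}z-|z|^2\ell_n .
\end{equation}
This gives $\ell_0,\dots,\ell_5=17.70$, $2.939$, $1.013$, $0.518$, $0.324$, $0.226$. Expanding the polynomials, we find
\begin{gather}
\langle k_+^2\rangle=1.020\times10^4,\qquad \langle k_-^2\rangle=1.033\times10^4,\qquad \langle k_+^2k_-^2\rangle=7.54\times10^7,\nonumber\\
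\langle k_+^2\omega^2/|D|^2\rangle=1.36\times10^6,\qquad \langle k_+^2k_-^2/|D|^2\rangle=1.507\times10^5,\nonumber\\
\langle k_+^2\,{\rm Re}(\omega/D)\rangle=7.84\times10^4,\qquad \langle k_+^2k_-^2\,{\rm Re}(\omega/D)\rangle=4.40\times10^8 .
\end{gather}
The second line gives the coefficients of $x^2$ and $y^2$ in Eq.~(\ref{eq:B3}). The $\Xi$ pole adds only $0.01\times10^{-4}$.

For the kaon pole we write $s=\bar s-2k_+k_-\cos\theta$. In static kinematics $\bar s=2m_\pi^2+2\omega_+\omega$ varies by less than $3\%$, and we set $\bar s=1.00\times10^5$. Let $D_K=m_K^2-\bar s=1.45\times10^5$ and $\bar w=w(\bar s)=0.555$. Then
\begin{equation}
1+w=\frac{1+\bar w}{1+\varepsilon\cos\theta},\qquad \varepsilon=\frac{2k_+k_-}{D_K}<0.14 .
\end{equation}
To second order in $\varepsilon$,
\begin{equation}
\overline{w\Big(1+\frac{k_-}{k_+}\cos\theta\Big)}=\bar w-(1+\bar w)\frac{2k_-^2}{3D_K}\Big(1-\frac{2k_+^2}{D_K}\Big),
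\label{eq:wbar}
\end{equation}
which lies between 0.39 and 0.56.

Under kaon-pole dominance $A=(1+r)K$. Define
\begin{gather}
\eta_+=\frac{K_n+\bar wK_c}{A_c}=1.312,\qquad \eta_-=\frac{K_c-K_n+\bar wK_c}{A_c}=0.631,\nonumber\\
\lambda=\frac{(1+\bar w)K_c}{A_c}=1.431 .
\end{gather}
At $x=0$ the same expansion gives
\begin{align}
\overline{|\bs X|^2}={}&\big(\eta_+^2k_+^2+\eta_-^2k_-^2\big)-\frac{4\lambda(\eta_++\eta_-)}{3D_K}\,k_+^2k_-^2\nonumber\\
&+\frac{4\lambda k_+^2k_-^2}{3D_K^2}\big[(2\eta_++\lambda)k_+^2+(2\eta_-+\lambda)k_-^2\big].
\end{align}
The three terms average to $(2.17-0.19+0.05)\times10^4$. Multiplication by $N$ gives $1.7\times10^{-4}$. To first order in $1/D_K$, the term linear in $x$ is
\begin{equation}
-2xN\Big\langle k_+^2\Big(\eta_+-\frac{2\lambda k_-^2}{3D_K}\Big){\rm Re}\frac\omega D\Big\rangle=-17\times10^{-4}\,x .
\end{equation}

As a check, set $K=0$, $A_n=A_c$ and $x=y=1$, which is the LO amplitude. These integrals give $\mathcal B_3=1.04\times10^{-2}$. The couplings of Ref.~\cite{ATV} correspond to $A_c=1.05\times10^{-6}$ GeV$^{-1}$, for which this becomes $6.1\times10^{-3}$. That is within $15\%$ of their $5.4\times10^{-3}$, consistent with the size of the recoil corrections.

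\end{document}
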